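\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\af}{\mathfrak{a}}

\begin{document}

\begin{abstract}
Let $k$ be a finite extension of $\Q_\ell$ and let $K$ be the function field of a curve $X$ of genus at least two over $k$. By a theorem of Mochizuki, the absolute Galois group of $K$, over that of $k$, determines $X$. We measure how much of $X$ is seen by the small quotients of this group. The Galois module $(\bar kK)^\times/\ell^n$, with its divisor map, determines $X$ modulo $\ell^{n-c}$ and is determined by $X$ modulo $\ell^{n+c}$, where $c$ does not depend on $n$. We prove a similar two-sided estimate for a cofinal system of quotients of the absolute Galois group. It follows that the $\ell^n$-abelian-by-central Galois group of $K$, the Galois module studied by Min\'a\v{c}, Swallow and Topaz, and the Witt ring of $K$ for $\ell=2$, are locally constant functions of $X$.
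\end{abstract}

\title[Classes of $\ell$-adic Function Fields]{Galois Module Structure of $(\ell^n)^{\text{th}}$ Classes of $\ell$-adic Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\[\text{\bf ``How many digits of a curve does a small Galois group know?''}\]
Let $k$ be a finite extension of $\Q_\ell$. Mochizuki \cite[Theorem B]{Moc} proved that a function field $K|k$ is determined by its absolute Galois group $G_K$ together with the projection to $G_k$. In particular, this group knows all the $\ell$-adic digits of the moduli of a curve.

Minimalistic anabelian geometry tries to prove such theorems with $G_K$ replaced by a nilpotent or solvable quotient of finite exponent. We show that for curves over $k$ this is impossible, and that a precise approximate statement holds instead. Each such quotient knows only finitely many digits of the curve. If one keeps track of $G_k$ and of inertia, the number of digits grows linearly with the level of the quotient.

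\subsection{Overview}

For a field $K$, let $\Gc_K$ be the maximal pro-$\ell$ quotient of $G_K$, and let $\Gc_K^{[m,n]}$ be its quotient by the $m^{\text{th}}$ term of the mod-$\ell^n$ central descending series. Suppose that $K$ contains a primitive $(\ell^n)^{\text{th}}$ root of unity. The abelian-by-central group $\Gc_K^{[3,n]}$ then determines the mod-$\ell^n$ cohomology ring of $K$ \cite{CEM}. Min\'a\v{c}, Swallow and Topaz \cite{MST} asked to what extent it determines $\Gc_K$. They studied the first new layer, the module
\[ J=L^\times/\ell^n,\qquad L=K(\sqrt[\ell^n]{K}), \]
over $\Gal(L|K)$.

There is strong evidence for a positive answer in some classes of fields. For function fields of dimension at least two over algebraically closed fields, Bogomolov's program \cite{Bog} has been completed in its mod-$\ell$ form in the preprint \cite{OAI}, so that $\Gc_K^{[3,1]}$ determines the perfect closure of $K$. The finitely generated groups $\Gc_K$ have been classified by Pstr\k{a}gowski \cite{Pst}. For curves over $\ell$-adic fields, Pop \cite{Pop} showed that the birational section conjecture needs only the mod-$\ell$ metabelian quotient. For the same fields, G\l adki and Marshall \cite{GM} found valuation-theoretic invariants of the Witt ring, which is essentially equivalent to $\Gc_K^{[3,1]}$ when $\ell=2$ \cite{MS}. These results leave open whether a small quotient determines an $\ell$-adic curve.

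Our upper bound on the information in a small quotient is a form of Krasner's lemma for function fields. Its closest predecessors are Deligne's theory of close local fields \cite{Del} and Kisin's local constancy theorem \cite{Kis}. Kisin's theorem concerns a fixed family, and the neighborhood it produces depends on that family. Here we need one neighborhood which works for all branch loci at once. We obtain it from field patching \cite{HH}, \cite{HHK}, together with an estimate for radii of convergence in the spirit of Dwork and Robba \cite{DR}.

Our lower bound follows Mochizuki's plan of recovering first the differentials of the curve and then the relations among them. It uses no $\ell$-adic Hodge theory. We glue two Jacobians along their $\ell^n$-torsion, as in the theory of visibility \cite{CM}, and count points over unramified extensions.

We do not answer the question of \cite{MST} for arbitrary fields. In particular, we prove nothing about Bogomolov's freeness conjecture or Positselski's Koszulity conjecture \cite{Pos}.

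\subsection{Notation}

We fix a finite extension $k$ of $\Q_\ell$, with ring of integers $\Oc$ and uniformizer $\pi$. The valuation $v$ is normalized by $v(\ell)=1$, and $|\cdot|$ is a corresponding absolute value. A {\bf curve} is smooth, projective and geometrically connected over $k$. The function fields of curves $X$ and $X'$ are denoted $K$ and $K'$.

A {\bf model} of $X$ is a flat projective $\Oc$-scheme with generic fiber $X$. Given a model $\Xc$ of $X$ and a second curve $X'$, put
\[ d(\Xc,X')=\sup\{v(\pi^N)\ :\ X'\text{ has a model isomorphic to $\Xc$ over }\Oc/\pi^N\}\in[0,\infty]. \]
If $X$ has genus $g\geq2$, a {\bf tricanonical model} is the closure of $X$ in $\Pb^{5g-6}_{\Oc}$, for the embedding given by some basis of $H^0(X,\Omega^{\otimes3})$. When $X$ has good reduction, its smooth model is of this kind.

Let $j,n\geq1$. A finite group has {\bf level $(j,n)$} if its Sylow $\ell$-subgroups have a subnormal series of length $j$ whose factors are abelian of exponent dividing $\ell^n$. This property passes to subgroups, quotients and finite products. For a field $F\supset k$, let $\Delta_F$ be the kernel of $G_F\to G_k$. We define
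\[ \Pi_F^{j,n}=G_F\Big/\bigcap N, \]
where $N$ runs over the open normal subgroups of $\Delta_F$ such that $\Delta_F/N$ has level $(j,n)$. For each $n$ one has $G_F=\varprojlim_j\Pi_F^{j,n}$. A finite \'etale $F$-algebra has level $(j,n)$ if $G_F$ acts on its geometric points through $\Pi_F^{j,n}$.

Each $x\in X(\bar k)$ defines an inertia homomorphism $\iota_x\colon\widehat\Z(1)\to\Pi_K^{j,n}$, up to conjugation by $\Delta_K$. An isomorphism $\Pi_K^{j,n}\to\Pi_{K'}^{j,n}$ over $G_k$ {\bf preserves inertia} if it carries the class of each $\iota_x$ to that of $\iota_{hx}$, for some $G_k$-equivariant bijection $h\colon X(\bar k)\to X'(\bar k)$.

Finally, consider the $G_k$-module
\[ M_n(K)=(\bar kK)^\times/\ell^n, \]
with its divisor map to $\Div(X_{\bar k})/\ell^n$. An isomorphism $\phi\colon M_n(K)\to M_n(K')$ of $G_k$-modules {\bf preserves divisors} if $\dv\circ\,\phi=h_*\circ\dv$ for some $G_k$-equivariant bijection $h$ as above.

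\begin{thm}\label{thm:main}
Let $X$ be a curve of genus at least two, and let $\Xc$ be a tricanonical model of $X$. There is a constant $c$, depending only on $\Xc$, with the following property. For any curve $X'$ and any $j,n\geq1$, consider the statements:
\begin{enumerate}
\item $d(\Xc,X')\geq j\bigl(n+\frac1{\ell-1}\bigr)+c$.
\item There is an isomorphism $\Pi_K^{j,n}\cong\Pi_{K'}^{j,n}$ over $G_k$ which preserves inertia.
\item There is an isomorphism $M_{jn}(K)\cong M_{jn}(K')$ of $G_k$-modules which preserves divisors.
\item $d(\Xc,X')\geq jn-c$.
\end{enumerate}
Then each statement implies the next.
\end{thm}

There is no hypothesis on the reduction of either curve. For fixed $j$, the bounds in (1) and (4) differ by a constant independent of $n$. The implication (1)$\Rightarrow$(2) holds in every genus, with an explicit constant in the case of good reduction; see Theorem \ref{thm:upper}.

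\begin{cor}\label{cor:main}
Let $X$ have genus $g\geq2$, and fix $m,n\geq1$.
\begin{enumerate}
\item There are uncountably many pairwise non-isomorphic curves $X'$ for which
\[ \Gc_{K'}^{[m,n]}\cong\Gc_K^{[m,n]}, \]
although $G_{K'}$ and $G_K$ are not isomorphic over $G_k$. If $\mu_{\ell^n}\subset k$, they can be chosen to have the same pair $(\Gal(L|K),J)$ as $X$. If $\ell=2$, they can be chosen so that $K'$ and $K$ have isomorphic Witt rings.
\item Each of the invariants in (1) takes only countably many values on curves of genus $g$ over $k$.
\item If for every $n$ there is an isomorphism $M_n(K)\cong M_n(K')$ preserving divisors, then $X\cong X'$.
\end{enumerate}
\end{cor}

\begin{remark}
The lower bound (4) uses the action of $G_k$ and the divisor map. We do not claim it for the abstract group $\Gc_K^{[3,n]}$.
\end{remark}

\section{Extending Automorphisms using Taylor Series}\label{sec:taylor}

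In this section $F$ is a complete discretely valued extension of $k$, with valuation ring $\Oc_F$ and arbitrary residue field. We are given a nonzero $\varepsilon\in\Oc$ and a $k$-linear derivation $\partial$ of $F$ such that $\partial\Oc_F\subset\varepsilon\Oc_F$. We will show that for small $\varepsilon$ the automorphism $\exp(\partial)$ extends canonically to all algebras of level $(j,n)$, whatever their degree.

The absolute value and the derivation extend uniquely to $\bar F$. The Taylor map
\[ T\colon\bar F\to\bar F[[s]],\qquad T(f)=\sum_{i\geq0}\frac{\partial^if}{i!}\,s^i, \]
is a ring homomorphism, and $T(f)$ has coefficients in the finite extension $F(f)$. Let $F_r$ be the set of $f\in\bar F$ such that $T(f)$ converges on the open disc $|s|<r$. Put
\[ r_0=|\ell|^{1/(\ell-1)}/|\varepsilon|,\qquad \rho=|\ell|^{\,n+1/(\ell-1)}. \]

\begin{lem}\label{lem:radius}
Let $0<r\leq r_0$. Then $F_r$ is a field containing $\bar kF$, and its absolute Galois group is a pro-$\ell$ group. The $(\ell^n)^{\text{th}}$ roots of elements of $F_r$ lie in $F_{r\rho}$.
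\end{lem}

\begin{proof}
The set $F_r$ is a ring. It contains $\Oc_F$ because $|i!|\geq|\ell|^{i/(\ell-1)}$, and it contains $\bar k$ because $\partial\bar k=0$. Hence it contains $\bar kF$. Being algebraic over $F$, it is a field.

Let $0\neq f\in F_r$. Since $T(1/f)$ also converges, $T(f)$ has no zeros on $|s|<r$. Its Newton polygon therefore gives $|\partial^if/i!|\,r^i\leq|f|$ for all $i$. Writing $\|\cdot\|_{r'}$ for the Gauss norm of radius $r'<r$, we obtain
\begin{equation}\label{eq:schwarz}
\|T(f)/f-1\|_{r'}\leq r'/r<1 .
\end{equation}

If $y^m=f$, then $T(y)=y\cdot(T(f)/f)^{1/m}$, where the root is given by the binomial series. The series $(1+u)^{1/m}$ converges for $\|u\|<1$ if $\ell\nmid m$, and for $\|u\|<\rho$ if $m=\ell^n$. By \eqref{eq:schwarz}, we have $y\in F_r$ in the first case and $y\in F_{r\rho}$ in the second.

Next let $y$ be a root of a monic polynomial $P$ over the valuation ring of $F_r$, with $|P'(y)|=1$. Let $P^T$ be obtained by applying $T$ to the coefficients of $P$. By \eqref{eq:schwarz}, the coefficients of $P^T-P$ have $\|\cdot\|_{r'}$-norm less than $1$. Newton's iteration starting at $y$ thus converges in this norm to a root of $P^T$ with constant term $y$. The only such root in $\bar F[[s]]$ is $T(y)$. As $r'<r$ is arbitrary, $y\in F_r$.

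The henselian field $F_r$ therefore has no proper tamely ramified extension, and its absolute Galois group is pro-$\ell$.
\end{proof}

\begin{prop}\label{prop:exp}
Suppose that
\begin{equation}\label{eq:bound}
v(\varepsilon)>jn+\frac{j+1}{\ell-1}.
\end{equation}
Then for every finite \'etale $F$-algebra $A$ of level $(j,n)$, the series $\exp(\partial)$ converges pointwise to a ring automorphism $\alpha_A$ of $A$. These automorphisms commute with all homomorphisms of such $F$-algebras, and they fix the elements algebraic over $k$.
\end{prop}

\begin{proof}
We may assume that $A$ is a subfield of $\bar F$. It lies in a finite Galois extension $E$ of $\bar kF$ whose group has level $(j,n)$. By Lemma \ref{lem:radius}, $\Gal(EF_{r_0}|F_{r_0})$ is an $\ell$-subgroup of that group. So $EF_{r_0}$ is reached from $F_{r_0}$ by $j$ Kummer extensions of exponent dividing $\ell^n$. Applying the lemma $j$ times gives $A\subset F_{r_0\rho^j}$.

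Condition \eqref{eq:bound} says that $r_0\rho^j>1$. We may thus put $\alpha_A(f)=T(f)(1)$, which lies in $A$ because $A$ is complete. This defines a ring endomorphism of $A$. On $F$ it has the inverse $\exp(-\partial)$, so it is bijective on the finite extension $A$ as well. Homomorphisms of finite \'etale $F$-algebras are continuous and commute with $\partial$, and $\partial$ kills the elements algebraic over $k$. This gives the remaining assertions.
\end{proof}

\section{Linear Invariants}\label{sec:linear}

In this section $X$ has genus $g\geq2$, and $\phi\colon M_n(K)\to M_n(K')$ is an isomorphism which preserves divisors by way of a bijection $h$. We attach to $\phi$ a linear map between the Lie algebras of the Jacobians $A$ and $A'$ of the two curves.

The letter $C$ denotes a positive constant which may change from line to line. It may depend on $X$ and on choices made on $X$, but never on $X'$, $\phi$ or $n$. We assume throughout that $n$ exceeds such a constant.

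There is an exact sequence of $G_k$-modules
\begin{equation}\label{eq:module}
0\to A[\ell^n]\to M_n(K)\to\Div^0(X_{\bar k})/\ell^n\to0,
\end{equation}
in which a function with divisor $\ell^nD$ corresponds to the class of $D$. So $\phi$ restricts to an isomorphism $\psi\colon A[\ell^n]\to A'[\ell^n]$, and $X'$ has genus $g$. Let $B$ be the quotient of $A\times A'$ by the graph of $\psi$. Multiplication by $\ell^n$ factors as
\[ A\times A'\xrightarrow{\ q\ }B\xrightarrow{\ r=(r_1,r_2)\ }A\times A'. \]
Since $\psi$ is bijective, $q$ embeds $A$ in $B$, with image $\ker r_2$.

\begin{lem}\label{lem:lift}
Let $E|k$ be finite and let $x,y\in X(E)$. Then $(x-y,\,hx-hy)$ lies in $r(B(E))$.
\end{lem}

\begin{proof}
Choose a function $f$ with divisor $x-y-\ell^nD$. For $\sigma\in G_E$, the function $\sigma f/f$ has divisor $\ell^n(D-\sigma D)$. The connecting map of \eqref{eq:module} therefore sends $x-y$ to $-\kappa(x-y)$, where $\kappa\colon A(E)\to H^1(E,A[\ell^n])$ is the Kummer map. The same holds on $X'$, so
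\[ \psi_*\kappa(x-y)=\kappa(hx-hy). \]
The map $(z,z')\mapsto z'-\psi z$ identifies $\ker r$ with $A'[\ell^n]$. The obstruction to lifting a point $(a,a')$ to $B(E)$ is then $\kappa(a')-\psi_*\kappa(a)$, which vanishes for our point.
\end{proof}

Fix a finite Galois extension $k_1|k$ and a point $x_0\in X(k_1)$. Let $\Oc_1$ be the ring of integers of $k_1$, with uniformizer $\varpi$. For the rest of this section, $E$ denotes a finite \emph{unramified} extension of $k_1$.

Let $\af$, $\af'$ and $\mathfrak b$ be the Lie algebras of the N\'eron models over $\Oc_1$ of $A$, $A'$ and $B$. We norm the Lie algebras of the generic fibers by taking these lattices as unit balls. Differentials on $X$ and $X'$ are linear forms on these Lie algebras, and they get the dual norms. Recall that N\'eron models commute with unramified base change. Recall also that the logarithm identifies the group of their $\Oc_E$-points which are trivial modulo $\ell^2$ with $\ell^2$ times the Lie algebra over $\Oc_E$.

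\begin{defn}
The {\bf lattice of $\phi$} is $\Lambda=dr(\mathfrak b)$. It satisfies
\[ \ell^n(\af\oplus\af')\subset\Lambda\subset\af\oplus\af'. \]
We write $\Lambda_1$ for its projection to $\af$, and $\Lambda_E$ for $\Lambda\otimes_{\Oc_1}\Oc_E$.
\end{defn}

We will see that $\Lambda$ is nearly the graph of a linear map. To do so we use power series. Let
\[ \Tc=\Oc_E+t\,\Oc_E[[\ell t]]=\Bigl\{\textstyle\sum a_it^i\ :\ |a_0|\leq1,\ \ |a_i|\leq|\ell|^{i-1}\text{ for }i\geq1\Bigr\}. \]
This is an $\Oc_E$-module which is closed under composition. We write $\|\cdot\|$ for the Gauss norm of radius $1$, and put $\|f\,dt^m\|=\|f\|$.

Choose a differential $\omega_0$ on $X_{k_1}$ which does not vanish at $x_0$. Its integral is an analytic coordinate near $x_0$. After dividing $\omega_0$ by a large power of $\ell$, we get an open immersion $\xi$ of the closed unit disc into $X_{k_1}^{\rm an}$ such that $\xi(0)=x_0$ and
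\begin{equation}\label{eq:lambda}
\lambda(t):=\log(\xi(t)-x_0)\in\Tc\otimes\af,\qquad\langle\omega_0,\lambda(t)\rangle=t .
\end{equation}
For each $m\geq2$ we also fix a norm on $H^0(X_{k_1},\Omega^{\otimes m})$.

\begin{lem}\label{lem:series}
The following hold.
\begin{enumerate}
\item If $f\in\Tc$ satisfies $|f(t_\nu)|\leq\epsilon$ at $R$ points $t_\nu\in\Oc_E$ which are distinct modulo $\varpi$, then $\|f\|\leq\max(\epsilon,|\ell|^{R-1})$.
\item Among any $R^b$ elements of $\Oc_E$ which are distinct modulo $\varpi^b$, there are $R$ whose mutual distances are all equal.
\item Let $\eta\in\Tc$ satisfy $\|\eta-\eta(0)\|\geq\epsilon>0$. Then
\[ \|(\xi\circ\eta)^*\theta\|\geq C_m^{-1}\epsilon^{2gm}\|\theta\|\qquad\text{for all }\theta\in H^0(X_{k_1},\Omega^{\otimes m}), \]
where $C_m$ depends only on $m$ and the choices made on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The terms of degree at least $R$ have norm at most $|\ell|^{R-1}$. The other coefficients are recovered by inverting a Vandermonde matrix whose determinant is a unit.

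(2) Form the tree of the residue classes of these elements modulo $\varpi^i$, for $0\leq i\leq b$. It has $R^b$ leaves, so some vertex has at least $R$ children. Choose one element in each of $R$ such children.

(3) Write $\xi^*\theta=f\,dt^m$. Norms on a finite-dimensional space are equivalent, so $\|f\|\geq C_m^{-1}\|\theta\|$. The function $f$ has at most $m(2g-2)$ zeros in the closed unit disc, and $\|\eta-a\|\geq\epsilon$ for every constant $a$. Weierstrass preparation gives $\|f\circ\eta\|\geq\epsilon^{m(2g-2)}\|f\|$. Some coefficient $a_i$ of $\eta$ with $i\geq1$ has $|a_i|\geq\epsilon$. For this $i$ we have $|i|\geq|\ell|^{i-1}\geq\epsilon$. Hence $\|d\eta/dt\|\geq\epsilon^2$, and (3) follows.
\end{proof}

Let $\Yc$ be the smooth locus of a regular proper model of $X'$ over $\Oc_1$, so that $X'(E)=\Yc(\Oc_E)$. We know nothing about the continuity of $h$. The next lemma takes its place.

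\begin{lem}\label{lem:count}
Let $\delta=\varpi^e\in\ell^2\Oc_1$, and put $b=(2g+1)e+1$. For every $R$ there are $E$ and $t_1,\dots,t_R\in\Oc_E$, distinct modulo $\varpi^b$, such that the points $x'_\nu=h(\xi(t_\nu))\in\Yc(\Oc_E)$ are all congruent modulo $\delta$, and
\[ \bigl(\lambda(t_\nu)-\lambda(t_\mu),\ \log(x'_\nu-x'_\mu)\bigr)\in\Lambda_E\qquad\text{for all }\mu,\nu . \]
\end{lem}

\begin{proof}
Let $Q$ be the size of the residue field of $E$, and let $t$ run over a set of $Q^b$ representatives of $\Oc_E/\varpi^b$. By Lemma \ref{lem:lift}, we can choose $y(t)\in B(E)$ with
\[ r(y(t))=\bigl(\xi(t)-x_0,\ h(\xi(t))-hx_0\bigr). \]
Color $t$ by the reductions modulo $\delta$ of $y(t)$, in the N\'eron model of $B$, and of $h(\xi(t))$, in $\Yc$. These two schemes are smooth of finite type, of relative dimensions $2g$ and $1$. So there are $O(Q^{(2g+1)e})=O(Q^{b-1})$ colors. The implied constant depends on $B$ and $\Yc$, but not on $E$.

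For $Q$ large, some $R$ values $t_\nu$ have the same color. Then $\log(y(t_\nu)-y(t_\mu))$ lies in $\mathfrak b\otimes\Oc_E$, and we apply $dr$.
\end{proof}

\begin{prop}\label{prop:linear}
There is a $k$-linear isomorphism $\Psi\colon\operatorname{Lie}A\to\operatorname{Lie}A'$ such that $\|\Psi\|\leq C$, $\|\Psi^{-1}\|\leq C$, and
\[ |w'-\Psi w|\leq C|\ell|^n\qquad\text{for all $E$ and all }(w,w')\in\Lambda_E . \]
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:thin}
(w,0)\in\Lambda\ \Longrightarrow\ |w|\leq C_0|\ell|^n
\end{equation}
for a constant $C_0$. Write $(w,0)=dr(u)$ with $u\in\mathfrak b$, and put $y=\exp(\ell^2u)\in B(k_1)$. Then $r_2(y)=\exp(0)=0$, so $y=q(a,0)$ for some $a\in A(k_1)$. Applying $r_1$ and taking logarithms gives $\ell^2w=\ell^n\log a$. Since $\log A(k_1)$ is compact, \eqref{eq:thin} follows.

Next we show that
\begin{equation}\label{eq:wide}
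\Lambda_1\supset\{w\in\af\ :\ |w|\leq C^{-1}\}.
\end{equation}
By the theory of elementary divisors, it is enough to bound $\epsilon=\max|\langle\omega,\Lambda_1\rangle|$ from below for each differential $\omega$ of norm $1$. Apply Lemma \ref{lem:count} with $|\delta|=|\ell|^2$, followed by Lemma \ref{lem:series}(2). For any $R$ we obtain points $t_\nu=t_1+\gamma u_\nu$, $1\leq\nu\leq R$, with $|\gamma|\geq|\varpi|^b$ and with the $u_\nu\in\Oc_E$ distinct modulo $\varpi$. The series
\[ f(u)=\langle\omega,\lambda(t_1+\gamma u)-\lambda(t_1)\rangle\in\Tc \]
satisfies $|f(u_\nu)|\leq\epsilon$. Parts (3) and (1) of Lemma \ref{lem:series} give
\[ C^{-1}\leq\|df/du\|\leq\|f\|\leq\max(\epsilon,|\ell|^{R-1}). \]
The constant does not depend on $R$. Taking $R$ large proves \eqref{eq:wide}.

The module $\Lambda_1$ is free, so the projection $\Lambda\to\Lambda_1$ has a section $w\mapsto(w,\Psi w)$. Extend $\Psi$ to a $k_1$-linear map. By \eqref{eq:wide}, $\|\Psi\|\leq C$.

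Any nonzero $w\in\af\otimes k_1$ can be scaled so that $C_0|\ell|^n<|w|\leq C_0|\ell|^n/|\varpi|$. As $n$ is large, it then lies in $\Lambda_1$. If $\Psi w$ were in $\ell^n\af'$, then $(w,0)$ would be in $\Lambda$, contradicting \eqref{eq:thin}. So $|\Psi w|>|\ell|^n\geq C^{-1}|w|$. Thus $\Psi$ is invertible and $\|\Psi^{-1}\|\leq C$.

Now let $(0,w')\in\Lambda$. By the bound on $\Psi^{-1}$ and \eqref{eq:wide}, there is a constant $a$ such that $w=\ell^a\Psi^{-1}w'$ lies in $\Lambda_1$. Then $(w,0)=(w,\Psi w)-\ell^a(0,w')$ lies in $\Lambda$, and \eqref{eq:thin} gives $|w'|\leq C|\ell|^n$. Since $\Lambda$ is the direct sum of the image of the section and $\Lambda\cap\af'$, this proves the required estimate on $\Lambda_E$.

It remains to descend $\Psi$ to $k$. The lattice $\Lambda$ is stable under $\Gal(k_1|k)$, because $r$ is defined over $k$. Each conjugate of $\Psi$ thus comes from another section, and so it differs from $\Psi$ by a map of norm at most $C|\ell|^n$. The average of the conjugates is defined over $k$ and is within $C|\ell|^n$ of $\Psi$. For large $n$ it has all three properties.
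\end{proof}

For a differential $\omega$ on $X$, let $\omega'=\omega\circ\Psi^{-1}$ be the corresponding differential on $X'$. These two forms nearly agree along a suitable pair of discs.

\begin{prop}\label{prop:discs}
For some $E$, there are analytic maps $\zeta$ and $\zeta'$ from the closed unit disc over $E$ to $X$ and $X'$ such that
\begin{align}
\|\zeta^*\omega\|\leq\|\omega\|,\quad\|\zeta^*\omega-\zeta'^*\omega'\|&\leq C|\ell|^n\|\omega\| &&\text{for }\omega\in H^0(X,\Omega),\label{eq:close}\\
\|\zeta^*\theta\|&\geq C_m^{-1}\|\theta\| &&\text{for }\theta\in H^0(X,\Omega^{\otimes m}).\label{eq:large}
\end{align}
The constants $C_m$ do not depend on $X'$, $\phi$ or $n$.
\end{prop}

\begin{proof}
Using the bound on $\Psi^{-1}$, fix $\delta=\varpi^e\in\ell^2\Oc_1$, independent of $X'$, $\phi$ and $n$, such that $|\delta|\,\|\Psi^{-1}\|\max(1,\|\omega_0\|)\leq1$. Apply Lemma \ref{lem:count} with this $\delta$ and $R=(n+1)^b$.

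Let $z$ be a parameter of $\Yc_{\Oc_E}$ along the section $x'_1$, and let $\xi'(u)$ be the point with $z=\delta u$. Then $x'_\nu=\xi'(u_\nu)$ for some $u_\nu\in\Oc_E$. By the N\'eron property, the Abel--Jacobi map based at $x'_1$ extends to $\Yc_{\Oc_E}$. Hence differentials of norm at most $1$ have expansions in $\Oc_E[[z]]\,dz$. Integrating, and using $v(\delta)\geq2$, we get
\[ \lambda'(u):=\log(\xi'(u)-x'_1)\in\delta\Tc\otimes\af'. \]
Define
\[ \eta(u)=t_1+\langle\omega_0,\Psi^{-1}\lambda'(u)\rangle,\qquad f(u)=\lambda(\eta(u))-\lambda(t_1)-\Psi^{-1}\lambda'(u). \]
By the choice of $\delta$, we have $\eta\in\Tc$ and $f\in\Tc\otimes\af$. Proposition \ref{prop:linear} gives
\[ |\lambda(t_\nu)-\lambda(t_1)-\Psi^{-1}\lambda'(u_\nu)|\leq C|\ell|^n . \]
Pairing with $\omega_0$ and using \eqref{eq:lambda}, we find that $|\eta(u_\nu)-t_\nu|\leq C|\ell|^n$. Elements of $\Tc$ do not increase distances, so $|f(u_\nu)|\leq C|\ell|^n$. For the same reason, and because $n$ is large, the $u_\nu$ are distinct modulo $\varpi^b$.

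By Lemma \ref{lem:series}(2), some $n+1$ of the $u_\nu$ are equidistant. Let $\tau(t)=u_\mu+\gamma t$ parametrize the smallest disc containing them. Lemma \ref{lem:series}(1) gives $\|f\circ\tau\|\leq C|\ell|^n$. Put
\[ \zeta=\xi\circ\eta\circ\tau,\qquad\zeta'=\xi'\circ\tau . \]
The first inequality of \eqref{eq:close} follows from \eqref{eq:lambda}, and the second follows by differentiating $\langle\omega,f\circ\tau\rangle$. The series $\eta\circ\tau$ takes two values which differ by at least $|\varpi|^b$. So Lemma \ref{lem:series}(3) gives \eqref{eq:large}.
\end{proof}

\section{Proof of Main Theorem}

We begin with a more general form of the implication (1)$\Rightarrow$(2).

\begin{thm}\label{thm:upper}
Let $\Xc$ be any model of a curve $X$ of any genus. There is a constant $c_0\geq0$ depending only on $\Xc$, and equal to $0$ if $\Xc$ is smooth, with the following property. If
\[ d(\Xc,X')>jn+\frac{j+1}{\ell-1}+c_0, \]
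then there is an isomorphism $\Pi_K^{j,n}\cong\Pi_{K'}^{j,n}$ over $G_k$ which preserves inertia.
\end{thm}

The proof uses two known results.

\smallskip\noindent\emph{Approximation} \cite[Lemme 1]{Elk}. Let $R$ be an $\Oc$-algebra of finite type with $R[1/\pi]$ smooth over $k$. There is an integer $a\geq0$, equal to $0$ if $R$ is smooth, with the following property. If $R'$ is a flat, $\pi$-adically complete $\Oc$-algebra and $N>2a$, then every homomorphism $R\to R'/\pi^N$ agrees modulo $\pi^{N-a}$ with a homomorphism $R\to R'$.

\smallskip\noindent\emph{Patching} \cite{HH}, \cite[\S3]{HHK}. Let $\Xc$ be a normal model. Let $\Pc$ be a nonempty finite set of closed points of its special fiber, containing all points which lie on two components. Let $\Uc$ be the set of components of the complement of $\Pc$ in the special fiber. For $P\in\Pc$, let $\widehat R_P$ be the completed local ring of $\Xc$ at $P$. For $U\in\Uc$, let $\widehat R_U$ be the ring of formal functions along $U$. A branch is a height one prime $\wp\ni\pi$ of some $\widehat R_P$, and $\widehat R_\wp$ denotes the completed localization at $\wp$. Write $K_P$, $K_U$, $K_\wp$ for the fraction fields. Each branch lies at one $P$ and along one $U$, and $K_P,K_U\subset K_\wp$. The patching theorem says that base change is an equivalence from finite \'etale $K$-algebras to systems $(A_P,A_U,\nu_\wp)$. Here $A_P$ and $A_U$ are finite \'etale algebras over $K_P$ and $K_U$, and
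\[ \nu_\wp\colon A_U\otimes_{K_U}K_\wp\xrightarrow{\ \cong\ }A_P\otimes_{K_P}K_\wp \]
is an isomorphism of $K_\wp$-algebras for each branch.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\Xc'$ be a model of $X'$, identified with $\Xc$ modulo $\pi^N$. We will see that the two patching diagrams consist of isomorphic fields, and that their gluing maps differ by automorphisms as in \S\ref{sec:taylor}. Below, ``bounded'' means bounded in terms of $\Xc$.

\smallskip\noindent\emph{Step 1: local isomorphisms.}
Let $\Spec R$ be one of finitely many fixed affine open subsets of $\Xc$. Let $\widehat R$ and $\widehat R'$ be the rings of formal functions on $\Xc$ and $\Xc'$ along its special fiber. Approximation gives a map $\widehat R\to\widehat R'$ which agrees with the given identification modulo $\pi^{N-a}$, with $a$ bounded. It is an isomorphism, because it is one modulo $\pi$ and both rings are flat and complete.

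These isomorphisms extend to the normalizations. Normalization commutes with completion, by excellence, and a bounded power of $\pi$ multiplies the normalization of $\widehat R$ into $\widehat R$. So on overlaps the extended isomorphisms agree modulo $\pi^{N-a'}$, with $a'$ bounded. They glue to an identification of the normalizations of $\Xc$ and $\Xc'$ modulo $\pi^{N-a'}$. After a bounded change of $N$ we may therefore assume that both models are normal. If $\Xc$ is smooth, then so is $\Xc'$, and no change is needed.

Choose a hypersurface section of $\Xc$ which meets the special fiber in a finite set $\Pc$ as above, and let $\Spec R$ be its complement. Then $\widehat R=\prod_U\widehat R_U$. Choose also an affine open subset $\Spec S$ containing $\Pc$. We get isomorphisms
\[ \varphi_R\colon\widehat R\to\widehat R',\qquad\varphi_S\colon\widehat S\to\widehat S' \]
which agree with the given identification modulo $\varepsilon=\pi^{N-a}$. For a suitable $c_0$, the hypothesis allows us to take $N$ so that all these steps apply and \eqref{eq:bound} holds. In the smooth case $c_0=0$ suffices. The map $\varphi_R$ induces isomorphisms $K_U\to K'_U$. The map $\varphi_S$ induces isomorphisms $K_P\to K'_P$ and $K_\wp\to K'_\wp$.

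\smallskip\noindent\emph{Step 2: the discrepancy.}
Let $\Spec W=\Spec R\cap\Spec S$. Then $\beta=\varphi_S^{-1}\varphi_R$ is an automorphism of $\widehat W$ which is the identity modulo $\varepsilon$. Since $v(\varepsilon)>1/(\ell-1)$, the operator $\partial=\log\beta$ is defined, maps $\widehat W$ into $\varepsilon\widehat W$, and satisfies $\exp(\partial)=\beta$. It is the limit of $(\beta^{\ell^i}-1)/\ell^i$, so it is an $\Oc$-linear derivation.

Let $\wp$ be a branch at $P$. The restriction of $\partial$ to $S$ gives an $S$-linear map $\Omega_{S/\Oc}\to\varepsilon\widehat R_\wp$. The universal derivation of $S$ extends by continuity to a derivation $\widehat R_P\to\Omega_{S/\Oc}\otimes_S\widehat R_P$. Composing, localizing and completing, we get an $\Oc$-linear derivation
\[ \partial\colon\widehat R_\wp\to\varepsilon\widehat R_\wp . \]
It is compatible with the given derivation on $S$, hence on $W$, hence on $\widehat W$. So $\alpha=\exp(\partial)$ is an automorphism of $K_\wp$ which is compatible with $\beta$. This means that the isomorphism $\varphi_S\alpha\colon K_\wp\to K'_\wp$ restricts to $\varphi_R$ on $K_U$.

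\smallskip\noindent\emph{Step 3: an equivalence of categories.}
Let $\Dc(K)$ be the category of finite \'etale $K$-algebras whose base change to each $K_\wp$ has level $(j,n)$. Define $\Dc(K')$ in the same way. Take an object of $\Dc(K)$, with patching system $(A_P,A_U,\nu_\wp)$, and put $A_\wp=A_P\otimes_{K_P}K_\wp$.

Regard $A_P$ as a $K'_P$-algebra through $\varphi_S^{-1}$, and $A_U$ as a $K'_U$-algebra through $\varphi_R^{-1}$. The base change of $A_P$ to $K'_\wp$ is the ring $A_\wp$, with structure map $\varphi_S^{-1}$. By Step 2, the base change of $A_U$ to $K'_\wp$ is the ring $A_U\otimes_{K_U}K_\wp$, with structure map $\alpha^{-1}\varphi_S^{-1}$. Proposition \ref{prop:exp} provides the automorphism $\alpha_{A_\wp}$, and
\[ \nu'_\wp=\alpha_{A_\wp}\circ\nu_\wp \]
is a $K'_\wp$-linear isomorphism between these two base changes. The system $(A_P,A_U,\nu'_\wp)$ defines an object of $\Dc(K')$, since the level is unchanged by isomorphisms of fields over $k$.

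The automorphisms $\alpha_{A_\wp}$ are natural, so this construction is a functor. Using their inverses gives a quasi-inverse. They fix constants, so the functor sends $k'\otimes_kK$ to $k'\otimes_kK'$, naturally in the finite \'etale $k$-algebra $k'$.

The category $\Dc(K)$ corresponds to a quotient of $G_K$ which surjects onto $\Pi_K^{j,n}$. We have shown that this quotient is isomorphic over $G_k$ to its analogue for $K'$. Replacing the kernel of each map to $G_k$ by its maximal quotient of level $(j,n)$ gives $\Pi_K^{j,n}\cong\Pi_{K'}^{j,n}$.

\smallskip\noindent\emph{Step 4: inertia.}
Every closed point $x$ of $X$ specializes into exactly one $Z\in\Pc\cup\Uc$. The points which specialize into $Z$ correspond to the maximal ideals of $\widehat R_Z[1/\pi]$, and the completion of $K_Z$ at such an ideal is the completion $K_x$ of $K$ at $x$. Thus $\varphi_R$ and $\varphi_S$ induce a bijection $x\mapsto x'$ of closed points, together with $k$-isomorphisms $K_x\cong K'_{x'}$ of valued fields. The maps on residue fields define a $G_k$-equivariant bijection $h\colon X(\bar k)\to X'(\bar k)$.

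The equivalence of Step 3 commutes with base change to $K_Z$, and so with base change to $K_x$. A geometric point over $x$ gives an embedding of $K_x$ in the field of Puiseux series over $\bar k$. It therefore gives a fiber functor with an action of $\widehat\Z(1)$, which is the standard fiber functor on constant algebras. The equivalence matches these data for a geometric point and for its image under $h$. Hence our isomorphism preserves inertia.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:upper} gives (1)$\Rightarrow$(2).

By Kummer theory, $M_{jn}(K)=\Hom(\Delta_K,\mu_{\ell^{jn}})$. These homomorphisms factor through the image of $\Delta_K$ in $\Pi_K^{j,n}$, because a cyclic group of order $\ell^{jn}$ has level $(j,n)$. The order of a function at $x$, modulo $\ell^{jn}$, is obtained by composing its character with $\iota_x$. This proves (2)$\Rightarrow$(3).

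For (3)$\Rightarrow$(4) we write $n$ in place of $jn$ and use the notation of \S\ref{sec:linear}. We may assume that $n$ is large, since (4) holds trivially for $n\leq c$.

The Wronskian of two differentials is the cubic differential
\[ [f_1\,dt,\ f_2\,dt]=\Bigl(f_1\frac{df_2}{dt}-f_2\frac{df_1}{dt}\Bigr)dt^3 . \]
Its formation commutes with pullback. We claim that triple products and Wronskians of regular differentials span $H^0(X,\Omega^{\otimes3})$. This can be checked over $\bar k$. If $X$ is not hyperelliptic, the products suffice, by Max Noether's theorem. If $X$ is hyperelliptic, use the basis $x^i\,dx/y$, $0\leq i<g$. The products give $x^i\,dx^3/y^3$ for $0\leq i\leq3g-3$, and the Wronskians give $x^i\,dx^3/y^2$ for $0\leq i\leq2g-4$. These are $5g-5$ independent elements, which proves the claim.

Let $\theta=(\theta_0,\dots,\theta_{5g-6})$ be the basis which defines $\Xc$. Express each $\theta_i$, once and for all, as a $k$-linear combination of triple products and Wronskians. Replacing each differential $\omega$ by $\omega'$ in these expressions defines $\theta'_i\in H^0(X',\Omega^{\otimes3})$.

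Fix $m\geq1$, and let $S_m$ be the $\Oc$-module of forms of degree $m$ on $\Pb_{\Oc}^{5g-6}$. By \eqref{eq:close},
\[ \|\zeta^*P(\theta)-\zeta'^*P(\theta')\|\leq C|\ell|^n\qquad\text{for all }P\in S_m, \]
where $C$ now depends on $m$ as well. Let $I_m$ and $I'_m$ be the submodules of $S_m$ defined by $P(\theta)=0$ and by $P(\theta')=0$. Both are direct summands. If $P\in I'_m$, then the last estimate and \eqref{eq:large} give $\|P(\theta)\|\leq C|\ell|^n$. The lattice $S_m/I_m$ embeds in $H^0(X,\Omega^{\otimes3m})$, so
\begin{equation}\label{eq:ideal}
I'_m\subset I_m+\ell^{\,n-c_m}S_m
\end{equation}
for an integer $c_m$ which depends only on $\Xc$ and $m$.

Take $m=1$ first. Then $I_1=0$, so \eqref{eq:ideal} forces $I'_1=0$. Thus $\theta'$ is a basis of $H^0(X',\Omega^{\otimes3})$. It defines a tricanonical model $\Xc'$ of $X'$ with the same Hilbert polynomial as $\Xc$.

Now take $m$, depending only on $g$, so large that the degree $m$ part of the ideal embeds the corresponding Hilbert scheme over $\Oc$ in a Grassmannian. The points given by $\Xc$ and $\Xc'$ are $I_m$ and $I'_m$. These are direct summands of the same rank, so by \eqref{eq:ideal} they agree modulo $\ell^{\,n-c_m}$. Hence $\Xc$ and $\Xc'$ are equal modulo $\ell^{\,n-c_m}$, as closed subschemes of projective space. This proves (4).
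\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $H_g$ be the scheme of tricanonically embedded smooth curves of genus $g$ over $k$. It is smooth of dimension $3g-3+\dim\mathrm{PGL}_{5g-5}$, and $\mathrm{PGL}_{5g-5}$ acts properly on it \cite[\S1]{DM}. The orbits of $\mathrm{PGL}_{5g-5}(k)$ on $H_g(k)$ are the isomorphism classes of curves. They are closed and nowhere dense for the $\ell$-adic topology.

The Hilbert scheme is projective over $\Oc$. So two points of $H_g(k)$ are close exactly when their closures in $\Pb_{\Oc}^{5g-6}$ agree modulo a high power of $\pi$. By Theorem \ref{thm:upper}, the isomorphism type of $\Pi_K^{j,n}\to G_k$ is therefore locally constant on $H_g(k)$.

Take $j=\max(2,m-1)$. Then $\Gc_K^{[m,n]}$ is a canonical quotient of $\Pi_K^{j,n}$. If $\mu_{\ell^n}\subset k$, so is $\Gal(L(\sqrt[\ell^n]{L})|K)$, and this group determines the pair $(\Gal(L|K),J)$. If $\ell=2$, the group $\Gc_K^{[3,1]}$ and the class of $-1$ determine the Witt ring \cite{MS}, and an isomorphism over $G_k$ preserves that class. So all the invariants in (1) are locally constant on $H_g(k)$.

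By Baire's theorem, every neighborhood of $X$ meets uncountably many orbits. With \cite[Theorem B]{Moc}, this proves (1). The space $H_g(k)$ is second countable, which proves (2). Under the hypothesis of (3), the proof of Theorem \ref{thm:main} gives tricanonical embeddings of $X'$ which converge in $H_g(k)$ to the given embedding of $X$. The orbit of $X'$ is closed, so $X\cong X'$.
\end{proof}

\end{document}
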